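\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Luk}{\L ukasiewicz}
\newcommand{\To}{\Rightarrow}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generic substitutions without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti characterized the generic, ergodic, mixing and exact substitutions over one variable in \Luk\ logic by means of a finite Markov graph. We extend the characterization to all substitutions over two variables in falsum-free product logic. Their duals are all the continuous piecewise-fractional interval maps with rational coefficients, which may have neutral cycles and need not have a Markov graph. The four properties are decidable in this setting, and become undecidable in either logic as soon as one more variable is allowed. The main step is an expansion theorem. It also proves the conjecture of Galeeva, Martens and Tresser that a piecewise-affine interval map whose cycles are all hyperbolic repelling is eventually expanding.
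\end{abstract}

\keywords{substitution, product logic, \Luk\ logic, eventual expansion, neutral cycles, undecidability}

\thanks{\emph{2020 Math.~Subj.~Class.}: 03B50; 37E05; 37A40; 03D35}

\maketitle

\section{Preliminaries}

Our terminology is that of Panti~\cite{P}. Let $\mathbf V$ be the variety of MV-algebras (\Luk\ logic) or that of cancellative hoops (falsum-free product logic). A \newword{substitution} over $n$ variables is an endomorphism $\sigma$ of $\Free_n(\mathbf V)$ under which proper prime filters have proper counterimages. It acts on the prime spectrum by a continuous map $S$. Lebesgue measure on the truth-value assignments induces a probability $\lambda$ on the spectrum, and the images of $\lambda$ under automorphisms are called \newword{algebraically equivalent} to $\lambda$.

The substitution is \newword{generic} if, for each of these measures, almost every $S$-orbit is dense. It is \newword{ergodic}, \newword{mixing} or \newword{exact} if $S$ has that property for an invariant probability with respect to which all these measures are absolutely continuous. We have exact $\To$ mixing $\To$ ergodic $\To$ generic.

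The maximal filters form a dense subspace of the spectrum, on which $\lambda$ is Lebesgue measure~\cite[\S\S3--4]{P}. We write $f$ for the restriction of $S$ to this subspace, and call it the \newword{dual} of $\sigma$.
\begin{itemize}
\item In \Luk\ logic the subspace is $[0,1]^n$. The duals are the \newword{McNaughton maps}, i.e., the continuous piecewise-affine selfmaps with integer coefficients.
\item In product logic it is the simplex of dimension $n-1$. The duals are the projectivizations of the continuous, homogeneous, piecewise-linear selfmaps of an orthant of $\Rbb^n$ that have integer coefficients and vanish only at $0$.
\end{itemize}
The \newword{dimension} of $\sigma$ is that of the cube or simplex. Maps on compact domains always have finitely many pieces.

\begin{lemma}\label{dual}
$\sigma$ is generic iff $\lambda$-almost every $f$-orbit is dense. If $f$ is nonsingular, then $\sigma$ is ergodic (mixing, exact) iff $f$ is so for an invariant probability equivalent to $\lambda$.
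\end{lemma}
\begin{proof}
Duals of automorphisms are piecewise-fractional homeomorphisms, so they preserve nullsets. This and the density of the maximal filters give the first statement. If $f$ is nonsingular, then so is $S$, and the two are isomorphic modulo nullsets~\cite[Theorems~3.1 and~4.3]{P}. Let $\mu\gg\lambda$ be an ergodic invariant probability, with absolutely continuous part $\mu_0\ne0$. Then $S_*\mu_0\le\mu$ is absolutely continuous, whence $S_*\mu_0\le\mu_0$. The masses agree, so $\mu_0$ is invariant, and $\mu=\mu_0$ by ergodicity.
\end{proof}

\begin{remark}\label{transfer}
The orthant of $\Rbb^{d+1}$ and the cone over $[0,1]^d$ are homeomorphic by a map which, like its inverse, is piecewise-linear with integer coefficients~\cite[proof of Theorem~4.1]{P}. Given a McNaughton map $f$, transport $(z,\tau)\mapsto(\tau f(z/\tau),\tau)$ to the orthant. We get a substitution of product logic whose dual is conjugate to $f$ by a nullset-preserving homeomorphism. In each dimension, therefore, product logic includes the \Luk\ case.
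\end{remark}

The main theorem of~\cite{P} (Theorem~3.3 there) treats \Luk\ logic in dimension~$1$. It shows that generic is equivalent to ergodic and mixing to exact, and it reads these properties from a finite Markov graph. For product logic in dimension~$1$, \cite[Theorem~4.4]{P} treats a one-parameter family. In dimension $2$, Bernoulli automorphisms were later constructed in~\cite{PB}. Our Theorem~\ref{main} classifies all substitutions of dimension~$1$, effectively, and Theorem~\ref{undec} shows that no effective classification exists in any higher dimension.

Without integer slopes, the difficulty is to prove expansion. Galeeva, Martens and Tresser~\cite{GMT} conjectured that a piecewise-affine interval map with only hyperbolic repelling cycles is eventually expanding; see~\cite[\S1]{H}. The closest result we know is Homburg's~\cite{H}. He proves eventual expansion for finitely renormalizable maps with only hyperbolic repelling cycles, provided $\log|f'|$ is Lipschitz, even across the turning points. He can allow jumps of $|f'|$ when no turning point has a minimal Cantor set as its limit set. Theorem~\ref{normal} allows jumps, arbitrary limit sets and neutral cycles. The conjecture, of which we know no earlier proof, is Corollary~\ref{gmt}.

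\section{Expansion on the interval}

In this section $f$ is a continuous selfmap of $I=[0,1]$ made of finitely many nonconstant fractional-linear pieces with real coefficients. The endpoints of the pieces are the \newword{break points}, and the interior local extrema are the \newword{turning points}. Intervals are nondegenerate. The function $\varphi=\log|f'|$ is bounded and of bounded variation. We write $|d\varphi|$ for its variation measure, jumps included, and $V$ for the total mass. We call $f$ \newword{eventually expanding} if $\inf|(f^n)'|>1$ for some $n$.

A \newword{side} is a germ of left or right neighborhoods of a point, and $f$ acts on sides. The \newword{multiplier} of a side of period $n$ is the one-sided derivative of $f^n$, a positive number. The side is \newword{neutral} if the multiplier is $1$. It is \newword{trapping} if it has arbitrarily small representatives $A$ with $f^nA\subseteq A$.

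Maps of our class have no wandering intervals~\cite{MMS}, \cite[Theorem~2.2]{H}. Suppose that all iterates of $f$ are monotone on an interval $J$, or that $\inf_n|f^nJ|=0$. Then every point of $J$ is asymptotic to a cycle, by the homterval lemma and the contraction principle~\cite[\S II.3, \S IV.5]{MS}. We use this in the following form.
\begin{itemize}
\item[(W)] If such an interval $J$ exists, then $f$ has a trapping side.
\end{itemize}
This is clear if some iterate is the identity on an interval. Otherwise only countably many orbits are finite, so an infinite orbit converges to a cycle along a periodic side. If $n$ is the period of that side, then $f^n(x)-x$ has constant sign on it, so the side is trapping.

\begin{definition}
$f$ is \newword{dispersive} if:
\begin{itemize}
\item[(D1)] there is no interval on which all iterates of $f$ are monotone;
\item[(D2)] $\inf_n|f^nJ|>0$ for every interval $J$;
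\item[(D3)] the closed intervals $J$ with $f^nJ\subseteq J$ for some $n\ge1$ have lengths bounded away from $0$.
\end{itemize}
\end{definition}

These conditions pass to iterates. The bound in (D2) is uniform over all $J$ with $|J|\ge\delta$, since each such $J$ contains a member of a fixed finite family of intervals.

\begin{theorem}\label{normal}
Let $f$ be dispersive. Then $f$ has finitely many neutral sides. Moreover, there are $k\ge1$ and a piecewise-affine homeomorphism $h$ of $I$ such that $g=hf^kh^{-1}$ has the following properties.
\begin{enumerate}
\item The neutral sides of $g$ are fixed. They are represented by pairwise disjoint open intervals $Z_p$, with endpoint $p$, on which $g(p\pm t)=p\pm t/(1-a_pt)$ for some $a_p>0$.
\item $|g'|\ge3$ outside the intervals $Z_p$.
\item $g$ maps $\{x\in Z_p:g'(x)\le3\}$ into $Z_p$, at positive distance from the endpoint other than $p$.
\end{enumerate}
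In particular, if $f$ has no neutral side, then it is eventually expanding.
\end{theorem}

\begin{corollary}\label{gmt}
A continuous piecewise-affine interval map with nonzero slopes is eventually expanding iff all its periodic sides have multiplier $>1$.
\end{corollary}
\begin{proof}
Necessity is clear. If all multipliers exceed $1$, then (W) gives (D1) and (D2), and we must check (D3).

Consider cycles of closed intervals with disjoint interiors, each interval being mapped into the next. By the theorem of Martens and Tresser~\cite{MT}, a piecewise-affine map with nonzero slopes has no nested sequence of such cycles with unbounded periods. By (D1), some interval of each cycle has a turning point in its interior. Cycles with unbounded periods would thus yield a nested sequence, by intersecting those that share a turning point. Hence the periods are bounded, say by $q_0$.

Let $f^nJ\subseteq J$, and index $J_i=f^iJ$, for $0\le i<n$, by $\Zbb/n\Zbb$. Choose an index set $A$ of maximal size such that $J_A=\bigcap_{i\in A}J_i$ is nondegenerate. Then $fJ_A\subseteq J_{A+1}$, and by maximality distinct translates of $A$ give intervals with disjoint interiors. So $J$ contains a closed interval $J'$ with $f^qJ'\subseteq J'$ for some $q\le q_0$, and $J'$ contains a side fixed by $f^{2q}$. There are finitely many such sides, all repelling. Hence $|J'|$ is bounded below.
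\end{proof}

We turn to the proof of Theorem~\ref{normal}. A \newword{gap} of a compact set is a bounded component of its complement in $\Rbb$. For a finite set $Q$, put $\Ecal(Q)=\sum_G\log|G|$, summing over its gaps. The first lemma adapts to finite sets an idea that Martens and Tresser~\cite{MT} used for cycles.

\begin{lemma}\label{match}
Let $f$ be injective on a finite set $Q$ containing no break point. There is a bijection $\pi$ from the gaps of $Q$ to those of $fQ$ with $\pi G\subseteq fG$. The number $\ell(Q)=\sum_G\log(|fG|/|\pi G|)\ge0$ does not depend on $\pi$, and
\[
\ell(Q)+\Ecal(fQ)-\Ecal(Q)\le\sum_{x\in Q}\varphi(x)+V_1,
\qquad V_1=V+\sup|\varphi|.
\]
\end{lemma}
\begin{proof}
To a gap $(a,b)$ of $Q$ attach the signed measure $\delta_{f(b)}-\delta_{f(a)}$. These measures are linearly independent. Each is, up to sign, the sum of the $\delta_{b'}-\delta_{a'}$ over the gaps $(a',b')$ of $fQ$ between $f(a)$ and $f(b)$. So the images of any $j$ gaps of $Q$ contain at least $j$ gaps of $fQ$, and Hall's theorem provides $\pi$. The left side of the inequality equals $\sum_G\log(|fG|/|G|)$, and the term of $G=(a,b)$ is at most $\varphi(a)+|d\varphi|(G)$.
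\end{proof}

\begin{lemma}\label{chain}
Let $0<\eta\le1/2$, and let $g_0,\ldots,g_j$ be intervals. Suppose that $g_{i-1}$ and $g_i$ are disjoint and lie in a common interval of length $\le(1+\eta)|g_i|$, for $1\le i\le j$. Then $|g_i|\ge2|g_{i-1}|$, and for every point $y$
\[
\dist(y,g_j)\le\dist(y,g_0)+2\eta|g_j|.
\]
\end{lemma}
\begin{proof}
We have $|g_{i-1}|\le\eta|g_i|$, and every point of $g_{i-1}$ is within $\eta|g_i|$ of $g_i$. Sum a geometric series.
\end{proof}

The next lemma is an averaged form of Denjoy's distortion estimate.

\begin{lemma}\label{denjoy}
Let $\mu$ be a $\sigma$-finite, conservative, ergodic invariant measure, with no mass at break points and with $\varphi\in L_1(\mu)$. Let $0<\mu(C)<\infty$. Suppose that for almost every $x\in C$, with first return time $n$, there are $1\le m\le n$ and an interval $T\ni x$ such that
\[
\mu(f^jT)\le\varepsilon\quad(0\le j<m),\qquad
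\frac{|f^mT|}{|T|}\,\bigl|(f^{n-m})'(f^mx)\bigr|\ge R.
\]
Then $\mu(C)\log R\le\int\varphi\,d\mu+2V\varepsilon$.
\end{lemma}
\begin{proof}
Let $\omega(z)$ be the $|d\varphi|$-measure of the set of $y$ such that the closed segment joining $y$ and $z$ has $\mu$-measure $\le\varepsilon$. For fixed $y$, the points $z$ with this property have $\mu$-measure $\le2\varepsilon$. By Tonelli's theorem, $\int\omega\,d\mu\le2V\varepsilon$.

If an interval $J\ni z$ has $\mu(J)\le\varepsilon$, then $\log(|fJ|/|J|)\le\varphi(z)+\omega(z)$. Hence $\log R\le\sum_{j<n}(\varphi+\omega)(f^jx)$. Integrate over $C$ and apply Kac's formula.
\end{proof}

\begin{proposition}\label{key}
Let $f$ be dispersive. Then:
\begin{itemize}
\item[(a)] $\int\varphi\,d\mu>0$ for every nonatomic ergodic invariant probability $\mu$;
\item[(b)] $f$ has finitely many neutral sides.
\end{itemize}
\end{proposition}
\begin{proof}
If either statement fails, we produce an infinite compact set $K=fK$ and finite sets $Q_n\subseteq K$ as in Lemma~\ref{match}, such that
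\begin{equation}\tag{$*$}
Q_n\to K,\quad fQ_n\to K\quad\text{(Hausdorff metric)},\qquad
\ell(Q_n)\le\Lambda<\infty.
\end{equation}

Suppose (a) fails, and let $K$ be the support of $\mu$. Almost every orbit is infinite, avoids the break points, and is a dense subset of $K$. Put $Q_n(x)=\{x,\ldots,f^{n-1}x\}$ and $e_n(x)=\Ecal(Q_n(x))$. By Lemma~\ref{match}, the coboundary $e_n\circ f-e_n$ is bounded above. Its ergodic averages tend to $0$ in measure, so its integral is $0$ by Birkhoff's theorem. Therefore $\int\ell(Q_n(x))\,d\mu\le V_1$. Fatou's lemma gives $(*)$ for some $x$, along a subsequence.

Suppose (b) fails. Then there are distinct cycles $P_1,P_2,\ldots$ that avoid the break points and have $\sum_{P_i}\varphi=0$. Take $Q_n=P_1\cup\cdots\cup P_n$, and let $K$ be the closure of their union. Lemma~\ref{match} gives $(*)$ with $\Lambda=V_1$.

Let $\pi_n$ be a bijection as in Lemma~\ref{match} for $Q_n$. We derive a contradiction through five claims.

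\smallskip\noindent\emph{Claim 1.} $K$ is nowhere dense.

Otherwise, by (D1), the interior of $K$ contains a turning point. It then contains disjoint closed intervals $Y_1,Y_2$ mapped homeomorphically onto the same interval $Y$. The gaps of $Q_n$ that meet $Y_1\cup Y_2$, and their images, have length at most some $\delta_n\to0$. For large $n$, each gap $g\subseteq Y$ of $fQ_n$ lies in $fG$ for two different such gaps $G$. One of them has $\pi_nG\ne g$.

Fix $y$ in the interior of $Y$. Start from a gap $g_0$ of $fQ_n$ whose closure contains $y$, and repeat the step $g\mapsto\pi_nG$. As long as $|fG|\le\frac32|\pi_nG|$, Lemma~\ref{chain} shows that the lengths at least double and that the gaps stay within $2\delta_n$ of $y$, hence inside $Y$. This cannot go on forever. So some $G$ has $|fG|>\frac32|\pi_nG|$, with $fG$ within $3\delta_n$ of $y$. Using more than $\Lambda/\log\frac32$ different points $y$ contradicts $(*)$.

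\smallskip\noindent\emph{Claim 2.} There is a permutation $\pi$ of the gaps of $K$ with $\pi G\subseteq fG$ and $\sum_G\log(|fG|/|\pi G|)\le\Lambda$.

For large $n$, a gap $G$ of $K$ lies in a gap $G_n$ of $Q_n$, and $G_n\to G$. We have $|\pi_nG_n|\ge e^{-\Lambda}|fG|$. Along a diagonal subsequence, therefore, $\pi_nG_n$ converges for every $G$ to a gap $\pi G\subseteq fG$ of $K$. Disjointness passes to the limit, so $\pi$ is injective, and the bound on the sum passes to the limit as well.

Given a gap $g$ of $K$, let $\pi_nH_n$ be the gap of $fQ_n$ containing it. Then $|H_n|\ge|g|/\sup|f'|$. So a subsequence of the $H_n$ converges to a gap $G$ of $K$, and $\pi G=g$.

\smallskip\noindent\emph{Claim 3.} $f$ is injective on $K$.

By Claim 2, the sets $[\,|\pi G|,|fG|\,)$ have finite total measure for $dt/t$. So there are arbitrarily small $t>0$ that lie in none of them. For such a $t$, the $j$ gaps of length $>t$ cut $K$ into $j+1$ \newword{clusters}. Their $\pi$-preimages cut $K$ into $j+1$ \newword{blocks}, and every other gap has $|fG|\le t$.

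If the image of a block met two clusters, an open interval in the convex hull of the block would be mapped onto a gap of length $>t$. That interval avoids $K$, so it would lie in a gap $G$ inside the hull with $|fG|>t$, which is impossible. Thus each block goes into one cluster. Since $fK=K$, different blocks go to different clusters. Finally, any two points of $K$ are separated by a gap, and so lie in different blocks when $t$ is small.

\smallskip\noindent\emph{Claim 4.} $K$ accumulates at some turning point $c$ from both sides.

Otherwise, finitely many gaps cut $K$ into compact sets on whose convex hulls $f$ is monotone. By Claim 3 their images are disjoint, hence at mutual distances $\ge\delta>0$, and these images cover $K$. If a gap $G$ lies in one of the hulls and $|fG|<\delta$, then $fG$ avoids $K$. So, with finitely many exceptions, $f$ maps $G$ monotonically onto $\pi G$. As $\pi$ permutes an infinite set, some forward $\pi$-orbit avoids the exceptions. This contradicts (D1).

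\smallskip\noindent\emph{Claim 5.} For every $R$ there is an arbitrarily short open interval $U\ni c$ such that $C=K\cap U$ is compact and, writing $T$ for its convex hull, both components of $U\setminus T$ have length $\ge R|T|$.

Say $c$ is a minimum, and put $v=f(c)$. Fix $\eta\le1/2$. By Claims 2 and 4, there is an arbitrarily short interval $J$ around $c$, with endpoints in $K$, such that $|fG|\le(1+\eta)|\pi G|$ for all gaps $G\subseteq J$. Choose $\rho>0$ so that $(v,v+\rho)$ is covered by the images of both halves of $J$. Each gap $g\subseteq(v,v+\rho)$ lies in $fG$ for two gaps $G\subseteq J$, one of which has $\pi G\ne g$.

Start from a gap $g_0\subseteq(v,v+\eta\rho/4)$, and repeat the step $g\mapsto\pi G$. By Lemma~\ref{chain} we reach a gap $g\subseteq fJ$, not contained in $(v,v+\rho)$, with $\dist(v,g)\le\eta\rho/4+2\eta|g|$. Since $\dist(v,g)+|g|\ge\rho$, we get $|g|\ge\rho/4$, and so $\dist(v,g)\le3\eta|g|$.

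Let $U$ be the preimage of $[v,\sup g)$ near $c$. The two preimages of $g$ in $U$ avoid $K$, and $f$ is bi-Lipschitz on either side of $c$. The claim follows by taking $\eta$ small.

\smallskip
Now fix $R>e^{2V}$. If $U$ is short enough, then $f^nT\not\subseteq U$ for all $n\ge1$. Indeed, suppose $f^nT\subseteq U$. By (D2), all the intervals $f^jT$ with $j\le n$ are short. They meet $K$, so they contain no turning point outside $K$. By induction their endpoints are in $K$. Thus $f^nT\subseteq T$, contrary to (D3).

In case (a) keep the given $\mu$. In case (b) let $\mu$ be the uniform probability on a cycle $P_i$ that meets $C$. In both cases $\int\varphi\,d\mu\le0$ and $\varepsilon=\mu(C)=\mu(U)>0$. For $x\in C$ with return time $n$, let $T_x$ be the component of $x$ in $T\cap f^{-n}U$. Its $n$-th image runs from a point of $T$ to the boundary of $U$, so $|f^nT_x|\ge R|T_x|$. Also $\mu(f^jT_x)\le\mu(f^{-(n-j)}U)=\varepsilon$ for $j<n$. Lemma~\ref{denjoy}, with $m=n$, gives $\varepsilon\log R\le2V\varepsilon$, a contradiction.
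\end{proof}

From now on $f$ is dispersive. Passing to an iterate, we assume that its neutral sides are fixed, and we denote each by its base point $p$ (a point may occur twice). By (D3), all multipliers are $\ge1$, and on a neutral side $f(p\pm t)=p\pm t/(1-at)$ with $a=a(p)>0$. In the coordinate $u=1/(at)$ the map is $u\mapsto u-1$, and $s$ consecutive steps have derivative
\begin{equation}\tag{$**$}
(f^s)'=\bigl(u/(u-s)\bigr)^2.
\end{equation}
Put $N_p(L)=\{u>L\}$ and $N(L)=\bigcup_pN_p(L)$. Fix an integer $L_0\ge2$ so large that the formula for $f$ holds on each $N_p(L_0)$, and the images $N_p(L_0-1)$ are pairwise disjoint. Let $Y=I\setminus N(L_0)$.

\begin{lemma}\label{infinite}
If $\mu$ is a nonatomic, $\sigma$-finite, conservative, ergodic invariant measure with $\mu(Y)=1$, then $0<\int\varphi\,d\mu\le\infty$.
\end{lemma}
\begin{proof}
The integral is defined, because $\varphi\ge0$ off $Y$. Suppose it is $\le0$. By Proposition~\ref{key}, $\mu(N_p(L_0))=\infty$ for some $p$. At this $p$ let $D_k=\{k<u\le k+1\}$, for $k\ge L_0$. An excursion from $Y$ visits $D_k$ once if its first point is in $N_p(k)$, and otherwise not at all. Hence
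\[
b_k:=\mu(D_k)=\mu\bigl(Y\cap f^{-1}N_p(k)\bigr).
\]
This sequence is nonincreasing and not summable. So $b_{3k}\ge b_k/4>0$ for arbitrarily large $k$. Take such a $k$, and put $C=D_{2k}$ and $\varepsilon=b_k$.

Let $x\in C$ have return time $n$. Let $m-1<n$ be the time of its last visit to $Y$, and put $w=u(f^mx)>2k$. Then $f^mx$ is the midpoint of $U=N_p(w/2)\subseteq N_p(k)$. Let $T$ be the component of $x$ in $f^{-m}U$. The interval $f^{m-1}T$ meets $Y$ and is mapped into $U$. So it contains no endpoint of $N_p(L_0)$, and it meets no other $N_{p'}(L_0)$. Thus it lies in $Y\cap f^{-1}N_p(k)$, and $\mu(f^jT)\le\varepsilon$ for $j<m$.

In particular, $T$ contains at most four of the $D_i$ with $i\le3k$, and so $|T|=O(k^{-2})$. An endpoint of $T$ is mapped to $\partial U$, so $|f^mT|\ge1/(aw)$. By $(**)$, the last $n-m$ steps have derivative $\ge(w/(2k+1))^2$. Lemma~\ref{denjoy} thus applies with $R=\gamma k$, where $\gamma>0$ is independent of $k$. It gives
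\[
b_{2k}\log(\gamma k)\le2Vb_k\le8Vb_{2k},
\]
which is false for large $k$.
\end{proof}

\begin{lemma}\label{visits}
There are $\kappa>0$ and $\theta>1$ such that, for all $n$ and all $x$ outside a countable set, $|(f^n)'(x)|\ge\kappa\theta^v$, where $v$ is the number of $j<n$ with $f^jx\in Y$.
\end{lemma}
\begin{proof}
Cut $I$ at the break points and at the endpoints of the $N_p(L_0)$. Let $\Sigma$ be the closure of the set of itineraries of the orbits that avoid the cuts. By (D1), each element of $\Sigma$ determines one point of $I$. This gives a continuous factor map, injective off a countable set, and $\varphi$ lifts to a continuous function on $\Sigma$.

On the clopen set $\Sigma_Y$ of sequences starting in $Y$, let $r$ be the first return time and $F$ the first return map. Let $\Phi$ be the sum of $\varphi$ over the first $r$ steps, with $\Phi=+\infty$ where $r=\infty$. By $(**)$, $\Phi$ tends to $+\infty$ uniformly with $r$. So $\Phi:\Sigma_Y\to(-\infty,+\infty]$ is continuous.

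We claim that, for some $n$, $\sum_{i<n}\Phi\circ F^i\ge1$ wherever $F^n$ is defined. Otherwise, the empirical measures of a sequence of counterexamples have a weak limit $\nu$ with $\int\Phi\,d\nu\le0$. Then $r<\infty$ almost everywhere. So $F$ is $\nu$-almost everywhere continuous, and $\nu$ is $F$-invariant. Passing to a component, we may take $\nu$ ergodic.

If $\nu$ has an atom, that atom is the itinerary of a periodic side in $Y$ with multiplier $\le1$. No such side exists. If $\nu$ is nonatomic, project it to $Y$ and form $\mu=\sum_{j\ge0}f^j_*(\nu|_{\{r>j\}})$. This measure is as in Lemma~\ref{infinite}, yet $\int\varphi\,d\mu=\int\Phi\,d\nu\le0$. The claim is proved.

The lemma follows, since $\varphi$ is bounded on $Y$ and nonnegative elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Choose $M\ge1$ and $L>L_0$ with $\kappa M\ge3$ and $\kappa(L/L_0)^2\ge3$. Let $h'$ be proportional to the function that is $M$ on $N(L)$ and $1$ elsewhere. Take $k$ large, and put $Z_p=hN_p(L+k)$. Then (1) holds, because $h$ is affine on $N_p(L)$.

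For (2), let $x\notin N(L+k)$ lie outside a suitable countable set. There are three cases.
\begin{itemize}
\item $f^kx\in N(L)$ and $x\notin N(L)$. Then $|g'(hx)|\ge M\kappa\ge3$.
\item $f^kx\in N(L)$ and $x\in N(L)$. Since $u(x)\le L+k$, the orbit reaches $Y$ before time $k$. By $(**)$ and Lemma~\ref{visits}, $|g'(hx)|\ge(L/L_0)^2\kappa\ge3$.
\item $f^kx\notin N(L)$. It suffices to show that $|(f^k)'(x)|\ge3M$. By Lemma~\ref{visits} this holds unless the number $v$ of visits to $Y$ is below a bound independent of $k$. In that case the orbit makes $s\ge(k-v)/(v+1)$ consecutive steps in one $N_p(L_0)$, ending at a point with $u\le L$. Then $|(f^k)'(x)|\ge\kappa^2(1+s/L)^2$, which is $\ge3M$ for large $k$.
\end{itemize}
For (3), the inequality $(u/(u-k))^2\le3$ implies $u-k>4k/3$, and this exceeds $L+k+1$ for large $k$.
\end{proof}

\section{Falsum-free product logic}

Identify the $1$-simplex with $I$. The duals of the substitutions over two variables are then exactly the continuous piecewise-fractional selfmaps of $I$ with rational coefficients. Indeed, given such a map, represent its pieces by rational matrices, rescale these from left to right so that they agree on common rays, and clear denominators.

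\begin{example}
Let $f(x)=\min\{(3x+1)/2,\,(3-3x)/2\}$. The orbit of the turning point is $1/3,\,1,\,0,\,1/2,\,3/4,\,3/8,\ldots$, and from $1/2$ on the denominator doubles at each step. So there is no finite Markov partition.
\end{example}

We replace strong connectedness of the Markov graph by the following condition.

\begin{definition}
$f$ is \newword{irreducible} if none of its pieces is constant, and $I$ is the only nonempty finite union of closed intervals that $f$ maps into itself.
\end{definition}

\begin{theorem}\label{main}
Let $\sigma$ be a substitution over two variables in falsum-free product logic, or over one variable in \Luk\ logic, and let $f$ be its dual. The following are equivalent:
\begin{itemize}
\item[(i)] $\sigma$ is generic;
\item[(ii)] $f$ is nonsingular, conservative and ergodic with respect to $\lambda$;
\item[(iii)] $f$ is irreducible.
\end{itemize}
In this case $f$ has finitely many neutral sides, and it preserves a $\sigma$-finite measure $\mu$ equivalent to $\lambda$, unique up to a scalar. Up to factors bounded away from $0$ and $\infty$, the density of $\mu$ is $1/|x-p|$ along each neutral side $p$, and $1$ elsewhere.

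The following are also equivalent:
\begin{itemize}
\item[(iv)] $\sigma$ is ergodic;
\item[(v)] $f$ is irreducible and has no neutral side;
\item[(vi)] $f$ is irreducible and eventually expanding.
\end{itemize}
So are the following:
\begin{itemize}
\item[(vii)] $\sigma$ is mixing;
\item[(viii)] $\sigma$ is exact;
\item[(ix)] $f^2$ is irreducible and $f$ has no neutral side.
\end{itemize}
Each of these nine conditions is decidable from the formulas that define $\sigma$.
\end{theorem}

An irreducible piecewise-affine map has no neutral side, since an iterate would be the identity on an interval. The equivalences ``generic iff ergodic'' and ``mixing iff exact'' of~\cite[Theorem~3.3]{P} are therefore a special case. In general the second equivalence persists, and the first fails exactly when there is a neutral side, as there is in the example of~\cite[Theorem~4.4(3)]{P}.

We begin the proof with the topological part. Call $f$ \newword{topologically exact} if every interval has an iterate equal to $I$. By~\cite[Chapter~2]{R}, a transitive piecewise monotone map is of one of two types:
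\begin{itemize}
\item[(T1)] it is topologically exact;
\item[(T2)] it has a unique fixed point $q$, it exchanges $[0,q]$ and $[q,1]$, and its square is topologically exact on each of them.
\end{itemize}
In both cases (D1)--(D3) are immediate.

\begin{lemma}\label{trans}
$f$ is irreducible iff it is transitive. Hence $f^2$ is irreducible iff $f$ is topologically exact.
\end{lemma}
\begin{proof}
A dense orbit would enter a constant piece twice, and so would be finite. It also enters every invariant union of intervals. Hence transitive maps are irreducible.

Conversely, an irreducible map has no trapping side. By (W), any interval $J$ has two iterates $f^aJ$ and $f^{a+n}J$ that meet. The closure $A$ of $\bigcup_if^{a+in}J$ is an interval with $f^nA\subseteq A$. So $A\cup\cdots\cup f^{n-1}A=I$, and the iterates of $J$ have dense union.
\end{proof}

Thus (ii) $\To$ (i) $\To$ (iii). For the remaining implication we use the following special case of Zweim\"uller's structure theorem~\cite{Z1}, \cite[Theorem~A]{Z2}.

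\begin{theorem}\label{zwei}
Let $g$ be piecewise-fractional, and satisfy (1) and (2) of Theorem~\ref{normal}. Then some iterate of $g$ is conservative and exact, with respect to $\lambda$, on a nonempty finite union of open intervals that it leaves invariant modulo nullsets. The $g$-orbit of this set carries a $g$-invariant density, comparable to $1/|x-p|$ on each $Z_p$ and to $1$ elsewhere.
\end{theorem}

Assume (iii). In case (T1), the map $g$ of Theorem~\ref{normal} is topologically exact, so the set in Theorem~\ref{zwei} has full measure. Hence $f$ is conservative and exact with respect to $\lambda$, and $f^k$ preserves a measure $\mu$ with the stated density. A conservative ergodic map has, up to scalars, at most one absolutely continuous $\sigma$-finite invariant measure~\cite[\S1.5]{A}. Applied to $f^k$, this gives $f_*\mu=\alpha\mu$ with $\alpha^k=1$. So $\mu$ is $f$-invariant.

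In case (T2), apply the above to $f^2$ on the two halves. If $\mu_0$ is the measure obtained on $[0,q]$, then $f_*\mu_0$ is a multiple of the one on $[q,1]$, and we take $\mu=\mu_0+f_*\mu_0$. The map $f$ is conservative and ergodic, but $f^2$ is not ergodic. This proves (ii) and the statements about $\mu$.

The measure $\mu$ is finite iff there is no neutral side. With Lemma~\ref{dual} this gives (iv) $\Leftrightarrow$ (v), and Theorem~\ref{normal} gives (v) $\Leftrightarrow$ (vi). When $\mu$ is finite, it is exact in case (T1) and not mixing in case (T2). By Lemma~\ref{trans}, (vii)--(ix) are equivalent.

For decidability we need a finite certificate of topological exactness. Given a finite set $A$, call an interval \newword{$A$-free} if its interior avoids $A$.

\begin{lemma}\label{cert}
$f$ is topologically exact iff there are $k,m\ge1$, a piecewise-affine homeomorphism $h$, a finite set $A$ and $0<\delta<1$ such that $g=hf^kh^{-1}$ satisfies:
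\begin{itemize}
\item[(C1)] if $J$ is closed and $A$-free, and $|J|\le\delta$, then $gJ$ contains an $A$-free interval longer than $J$;
\item[(C2)] $g^mJ=I$ for every closed interval $J$ of length $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ be topologically exact, and take $g$ from Theorem~\ref{normal}. Let $A$ consist of the endpoints of the $Z_p$, and let $\delta$ be small. Let $J$ be as in (C1). If $|g'|\ge3$ on $J$, then $g$ may fold $J$ at a turning point, so we add to $A$ all the turning points of $g$; none of them lies in a $Z_p$. Now $|gJ|\ge3|J|$, and $gJ$ contains at most one point of $A$, so (C1) holds. Otherwise $J$ lies in the closure of some $Z_p$ and meets $\{g'\le3\}$. By (3), $gJ$ lies in that closure too, so it is $A$-free and longer than $J$. Finally, (C2) holds for large $m$.

Conversely, assume (C1) and (C2), and fix an interval. Let $s$ be the supremum of the lengths of the $A$-free subintervals of its $g$-iterates. Suppose $s\le\delta$. Some such subintervals $J_i$ converge to an $A$-free interval of length $s$. By (C1) and continuity, $gJ_i$ contains an $A$-free interval longer than $s$ for large $i$, which is absurd. So $s>\delta$, and (C2) applies.
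\end{proof}

The pieces of $f$ are computable from $\sigma$. We allow real algebraic coefficients and endpoints, and first discard the maps with a constant piece. Fix $k$, $m$, the size of $A$ and the number of pieces of $h$. The existence of a certificate is then a first-order statement about the real field, decidable by Tarski's theorem. So is the existence of a proper $f^2$-invariant union of a given number of closed intervals. Search for both in parallel. By Lemmas~\ref{trans} and~\ref{cert} exactly one search succeeds, so (T1) is decidable.

Applying the same procedure to $f^2$ on the two sides of the fixed point decides (T2), and hence (iii). If (iii) holds, search for an $n$ such that either $f^n$ fixes a neutral side or $\inf|(f^n)'|>1$. This search ends by Theorem~\ref{normal}, and it decides (v) and (ix). Theorem~\ref{main} is proved.

\section{\Luk\ logic}

Piecewise-affine maps of the plane with rational coefficients can simulate Turing machines along rational orbits~\cite{Mo}. This does not work for McNaughton maps, whose rational orbits are all finite. We use instead the orbit of a thin cone, together with Dube's device~\cite{Du} of reading the two words of a Post correspondence as the digits of two coordinates.

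\begin{theorem}\label{undec}
Fix $d\ge2$ and either of the two logics. No algorithm accepts all exact substitutions of dimension $d$ and rejects all nongeneric ones. Hence each of genericity, ergodicity, mixing and exactness is decidable in dimension $d\ge1$ iff $d=1$.
\end{theorem}

We start from the following problem. An \newword{instance} consists of nonempty words $u_0$ and $u_i,v_i$, for $4\le i\le D$, over the letters $2,3$. A \newword{solution} is a sequence with
\[
u_0u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}.
\]
Solvability is undecidable. Indeed, the standard reduction to the modified Post problem~\cite[\S8.5]{HU} has first pair $(\#,\#q_0w\#)$, and it suffices to cancel $\#$ and code in binary.

Let $W_i$ be the finite set of words obtained from $v_i$ by inserting at most one of the indices $4,\ldots,D$ before each letter. No word of $W_i$ is a proper prefix of another. A sequence is a solution iff
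\begin{equation}\tag{$\dagger$}
u_0\,i_1u_{i_1}\cdots i_nu_{i_n}=w_1\cdots w_n\quad\text{for some }w_j\in W_{i_j}.
\end{equation}

Put $c=2D+1$ and $H=4c$. We work on $X=[0,H]^2$, with the subsets $\Omega=[0,H/2)^2$ and $E=[H/2,H]^2$. Let $B$ be a large integer, to be chosen last. Constants in $O(\cdot)$ depend neither on $B$ nor on the lengths of orbits. For a word $w=d_0\cdots d_{k-1}$, put
\[
[w]=\sum_jd_jB^{-j},\qquad r_w(x)=B^k\,\bigl|x-[w]\bigr|.
\]
We want a map with the following \newword{branches}:
\[
\begin{array}{lll}
\text{name}&\text{image of }(x,y)&\text{center}\\ \hline
\text{zoom}&(r_{00}(x),\,r_0(y))&(0,0)\\
\text{start}&(r_{1u_0}(x),\,r_1(x+y))&(1,0)\\
\text{tile}&(r_{iu_i}(x),\,r_w(y)),\ w\in W_i&(i,\text{first digit of }w)\\
\text{accept}&(r_0(x),\,r_c(y))&(0,c)
\end{array}
\]
The \newword{cell} of a branch is the set of points of $X$ that it sends into $X$. It lies within $O(1/B)$ of the center, and hence in $\Omega$. The zoom branch is the matrix $Z=\operatorname{diag}(B^2,B)$.

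List the distinct centers as $p_1=(0,0),p_2,\ldots,p_s$, and put $\Gamma=\{1,\ldots,s\}^2$ and $o=(H,H)$. Let $L$ be a rational linear map taking the negative quadrant onto the cone $C=\{(x,y):|y-cx|\le x/4\}$.

\begin{lemma}
There is a continuous piecewise-affine map $\Psi:X\to\Rbb^2$, independent of $B$, with rational invertible pieces, such that:
\begin{itemize}
\item $\Psi(z)=(j,j)+z-p_j$ near $p_j$, except that $\Psi(x,y)=(j,j)+(x-1,x+y-1)$ near $p_j=(1,0)$;
\item $\Psi(z)=(1,1)+L(z-o)$ near $o$;
\item $\Psi^{-1}\Gamma=\{p_1,\ldots,p_s,o\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the given formulas on small disjoint rational squares about the points, intersected with $X$. Let $X'$ be the closure of the remainder. It has connected interior and a free edge on $\partial X$, so it collapses onto a graph containing its intersection with the squares. Since $\Rbb^2\setminus\Gamma$ is path-connected, the map extends to this graph, and then to $X'$, with values outside $\Gamma$. Take a fine rational triangulation compatible with the squares. Move the values at the vertices outside the squares slightly, to rational points in general position, and interpolate affinely.
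\end{proof}

We now define $t_1,t_2:\Rbb\to[0,H]$. Suppose a branch centered at $p_j$ uses in its $\nu$-th coordinate the word $w$, with first digit $d_0$. Put $t_\nu(\xi)=r_w(\xi-j+d_0)$ on the interval where this is $\le H$. By the prefix property, distinct intervals of this kind are disjoint for large $B$. Elsewhere put
\[
t_\nu(\xi)=H\bigl(1-\dist(B^l\xi,\Zbb)\bigr),
\]
where $l$ is the greatest length of a word used. The endpoints of the intervals are in $B^{-l}\Zbb$, so $t_\nu$ is continuous. Each of its pieces has length $\le H/B$, slope of modulus $\ge B$, and image $[0,H]$ or $[H/2,H]$.

Let $T=t_1\times t_2$ and $f=T\circ\Psi$. We take $B$ divisible by $H$ times a common denominator of the coefficients of $\Psi$. Then the pieces of $f$ have integer linear parts and translation parts in $H\Zbb^2$. So rescaling $X$ to $[0,1]^2$ turns $f$ into a nonsingular McNaughton map.

For large $B$, the map $f$ agrees with each branch on its cell. If $f(z)\in\Omega$, then $\Psi(z)$ is within $O(1/B)$ of $\Gamma$. Consequently:
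\begin{itemize}
\item[($\ddagger$)] if $f(z)\in\Omega$, then either $z$ lies in a cell, or $z$ is near $o$ and $f(z)=ZL(z-o)\in ZC$.
\end{itemize}
Moreover $f^mE\supseteq Z^mC\cap X$ for all $m\ge1$, where
\[
Z^mC=\{(x,y):|B^my-cx|\le x/4\}.
\]

\begin{lemma}\label{post}
Let $B$ be large. If the instance is solvable, then $f^nE=X$ for some $n$. Otherwise no orbit starting in $E$ enters the accept cell.
\end{lemma}
\begin{proof}
Given a solution, let $\omega$ be the word in $(\dagger)$ preceded by the digit $1$, and let $m$ be its length. For $(a,b)$ in the accept cell, put $x=[\omega]+B^{-m}a$ and $y=B^{-m}(b-a)$. Then $x=1+O(1/B)$ and $B^my=c+O(1/B)$, so $(x,y)\in Z^mC\cap X\subseteq f^mE$. The start branch and the tile branches of the solution take $(x,y)$ to $(a,b)$. Thus an iterate of $E$ contains the accept cell, whose image is $X$.

Now let the instance be unsolvable, and suppose that an orbit from $E$ enters the accept cell. Apply $(\ddagger)$ from the last earlier time at which the orbit is outside $\Omega$. The orbit enters $ZC$, and from then on it stays in the cells until it is accepted. Points of $Z^mC\cap X$, for $m\ge1$, have $y=O(1/B)$. So after some zoom steps the orbit is at a point $(x,y)\in Z^mC$ of the start cell, and
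\[
|B^my-c|\le1/3.
\]
It then follows the start branch and $n\ge0$ tile branches, and arrives in a cell centered at $(0,0)$, $(1,0)$ or $(0,c)$. Inverting these steps gives
\[
x=\sum_{j\le k}d_jB^{-j}+O(B^{-k-1}),\qquad
x+y=\sum_{j\le k'}e_jB^{-j}+O(B^{-k'-1}),
\]
with integer digits, $k,k'\ge1$ and $d_0=e_0=1$. The moduli of the inner digits $d_1,\ldots,d_{k-1}$ and $e_1,\ldots,e_{k'-1}$ spell the two sides of $(\dagger)$, and so lie in $[2,D]$. The final digits satisfy $|d_k|\in\{0,1\}$ and $|e_{k'}|\in\{0,c\}$.

If $k\ne k'$, the digits differ at the place $\min(k,k')$. If $k=k'$, they differ at an inner place, because $(\dagger)$ fails. So there is a first place $j$ where they differ, and at least one of $d_j,e_j$ is an inner digit. The integer $e=e_j-d_j$ therefore has $1\le|e|\le c+D$ and $|e|\ne c$. But $B^my=B^{m-j}(e+O(1/B))$, which for large $B$ cannot be within $1/3$ of $c$.
\end{proof}

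\begin{lemma}\label{stable}
Let $B$ be large, and let $P$ be the Perron--Frobenius operator of $f$. There is a density $\psi_*$, positive on $E$, such that $P^n\psi\to\psi_*$ in $L_1$ for every density $\psi$. In particular, $f$ is exact with respect to $\psi_*\,d\lambda$.
\end{lemma}
\begin{proof}
By the lower-bound theorem of Lasota and Yorke~\cite[\S5.6]{LM}, it suffices to find $\beta>0$ such that, for a dense set of densities $\psi$, we have $P^n\psi\ge\beta1_E$ for all large $n$. We use a growth estimate in the manner of Chernov~\cite{Ch}.

Consider countable convex combinations, with weights $a_i$, of uniform densities on axis-parallel rectangles with sides $\alpha_i,\alpha_i'$. Let $\cost(\psi)$ be the infimum of $\sum_ia_i(\alpha_i^{-1/2}+{\alpha_i'}^{-1/2})$ over all such representations of $\psi$. Densities of finite cost are dense. Write $P=P_TP_\Psi$.

Let $R$ be a rectangle with shorter side $\alpha$, and let $\Delta$ range over the triangles on which $\Psi$ is affine. Each $R\cap\Delta$ is convex, with perimeter at most that of $R$. So the proportion of $R$ within $\varepsilon$ of the boundaries of these sets is $O(\varepsilon/\alpha)$. Decompose each $\Psi(R\cap\Delta)$ into Whitney squares. The squares of side $\le\varepsilon$ then carry a proportion $O(\varepsilon/\alpha)$ of the mass. Integrating this bound gives
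\[
\cost(P_\Psi\psi)\le M\cost(\psi),
\]
where $M$ depends only on $\Psi$.

An interval of length $\alpha$ splits into complete pieces of $t_\nu$, whose images have length $\ge1$, and at most two other parts. A part of length $\rho\le\alpha$ contributes at most $(\rho/\alpha)(B\rho)^{-1/2}\le(B\alpha)^{-1/2}$ to the cost. Therefore
\[
\cost(P_T\psi)\le2+2B^{-1/2}\cost(\psi).
\]

Let $B\ge16M^2$, and let $\psi$ have finite cost. For large $n$ we get $\cost(P^n\psi)<5$, and so $\cost(P_\Psi P^n\psi)<5M$. At least half of the mass of $P_\Psi P^n\psi$ is then carried by rectangles with both sides $\ge\rho_0=(10M)^{-2}$. If $H/B\le\rho_0/4$, at least a quarter of each such rectangle consists of products of complete pieces. Each of these products is mapped affinely by $T$ onto a rectangle between $E$ and $X$. Hence $P^{n+1}\psi\ge(8H^2)^{-1}1_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
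A suitable $\Psi$ can be found by search. The finitely many lower bounds imposed on $B$ are computable from $\Psi$ and the instance. Formulas defining the rescaled map $f$ can then be found by search as well. So we compute from the instance a substitution over two variables in \Luk\ logic.

If the instance is solvable, then $f^nE=X$ for some $n$, so $\psi_*=P^n\psi_*$ is positive almost everywhere. By Lemmas~\ref{stable} and~\ref{dual}, the substitution is exact. If the instance is unsolvable, then by Lemma~\ref{post} no point of $E$ has a dense orbit, and the substitution is not generic.

For $d>2$, take the product of $f$ with $d-2$ copies of the full tent map. The convergence in Lemma~\ref{stable} persists, because product densities span a dense subspace of $L_1$. So does the obstruction to dense orbits. Remark~\ref{transfer} carries the construction over to product logic, and the case $d=1$ is Theorem~\ref{main}.
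\end{proof}

\end{document}
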